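# Compactly supported rotating Euler flows by direct minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that, for every angular velocity, the planar Euler equations have a uniformly rotating solution whose velocity is $C^\infty$, compactly supported and not locally radial. The known proofs bifurcate from radial flows and must analyse a linearized operator with a singular potential. We instead minimize an explicit functional on a cylinder and wrap the minimizer around a circle. The proof uses no linearization, spectral theory or degree theory.

## 1. Introduction

Write $x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$, and let $\mathcal R_\alpha$ be the clockwise rotation by the angle $\alpha$. A solution of
$$\partial_tv+v\cdot\nabla v+\nabla p=0,\qquad \operatorname{div}v=0\qquad\text{in }\mathbb R^2$$
is *uniformly rotating* with angular velocity $\Omega$ if $v(x,t)=\mathcal R_{-\Omega t}v_0(\mathcal R_{\Omega t}x)$.

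Let $v_0=\nabla^\perp\Psi$ be smooth and put $\phi=\Psi-\frac\Omega2|x|^2$. For such a flow the vorticity equation reads $(v_0-\Omega x^\perp)\cdot\nabla\Delta\Psi=0$. Hence $v_0$ generates a uniformly rotating solution exactly when
$$\nabla^\perp\phi\cdot\nabla\Delta\phi=0\quad\text{in }\mathbb R^2. \tag{1}$$

As in [1], the flow and the function $\phi$ are called *locally radial* if $\{\nabla\phi\ne0\}$ is covered by countably many disjoint open annuli, on each of which $\phi$ depends only on the distance to the centre of that annulus.

**Theorem.** *For every $\Omega\in\mathbb R$ there is a uniformly rotating Euler flow with angular velocity $\Omega$ and initial velocity $v_0\in C_c^\infty(\mathbb R^2)$ which is not locally radial. Moreover, $v_0$ can be taken arbitrarily close to a radial flow in any $C^k$ norm.*

### Previous results

The version with $v_0\in C^k_c$, for any prescribed finite $k$, is the main theorem of Enciso, Fernández and Ruiz [1, Theorem 1]. They deduce it from the stationary case $\Omega=0$ by cutting off a rigid rotation. The stationary case contains all the difficulty. They proved it in [2] by bifurcation from radial flows, using anisotropic weighted spaces and sharp estimates for an operator with an inverse-square potential. Stationary examples with continuous but not $C^1$ velocity had been found earlier in [4, 5].

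The strongest result, and the simplest previous proof I know, are due to Enciso and Fernández [3]. They obtain $C^\infty$ stationary and rotating flows. They work on a fixed domain, obtain compact support from a barrier, and obtain smoothness from an a priori regularity theorem. To produce a nonradial solution they then need:

- a family of radial profiles, and nonlinearities adapted to them;
- a nonlinear compact inverse, and its first-order expansion in terms of a Dirichlet problem with a singular potential;
- a spectral analysis of that problem, giving an eigenvalue crossing;
- a Leray–Schauder degree argument, and the identification of the limiting angular mode.

### What is new

The contribution of this paper is the proof. It replaces these four steps by one constrained minimization.

On a cylinder of large circumference, with axial coordinate $y$, the ground states of $-\Delta U+U=U^3$ are not rotationally symmetric. This follows from a comparison of energies. We perturb their variational problem by three small terms:

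1. A conformal weight, so that the minimizer can be wrapped around a circle in the plane.
2. An absorption term $u\log^4u$, which makes the support compact.
3. A penalty $\big(\int\operatorname{sgn}(y)\,G(u)\big)^2$, which stops the minimizer from sliding along the cylinder.

The penalty adds a term to the Euler–Lagrange equation, and the key point is that *this term need not vanish*. We take $G$ constant on the values that $u$ assumes near $y=0$. The extra term then only changes the relation between vorticity and stream function on each side of the circle, which the Euler equations allow.

Several ingredients are borrowed. The use of two vorticity functions that agree near a separating circle comes from [2], and the final cutoff comes from [1]. Compact support by absorption is classical [6]. Its use in this problem, together with a priori smoothness across the zero set, is due to [3]. In particular, Lemma 5 is a special case of [3, Theorem 2.1], of which we give an elementary proof. Symmetry breaking on cylinders is well known [7, 8], and Lemma 1 uses the compactness argument of [9, 10] and the reflection argument of Lopes [11].

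### Standard facts used

Besides the Sobolev and Rellich theorems, the strong maximum principle, and $H^2$ and Schauder regularity for the Laplacian [12], we use only the following two results.

- **Brezis–Lieb lemma** [9]. If $u_j$ is bounded in $L^4$ and $u_j\to u$ a.e., then $\int u_j^4-\int(u_j-u)^4\to\int u^4$.
- **Analyticity** [13]. A $C^2$ solution of $\Delta u=f(u)$ is real analytic if $f$ is real analytic on an open interval containing the range of $u$.

## 2. Ground states on a cylinder

Let $\Sigma=(\mathbb R/L\mathbb Z)\times\mathbb R$, with coordinates $(s,y)$, and set
$$Q(u)=\int_\Sigma\big(|\nabla u|^2+u^2\big),\qquad S=\inf\Big\{Q(u):u\in H^1(\Sigma),\ \int_\Sigma u^4=1\Big\}.$$
A *ground state* is a nonnegative minimizer. A *minimizing sequence* is a sequence $u_j\ge0$ with $\int u_j^4\to1$ and $Q(u_j)\to S$. For functions on $\Sigma$, "even" means even in $y$.

Testing with a fixed bump function gives $S\le C_0$ for all $L\ge1$. On the other hand, if $u$ is independent of $s$ and $\int u^4=1$, then $\sup u^2\le Q(u)/L$, and therefore $1\le Q(u)^2/L$. **We fix $L>\max(1,C_0^2)$. Then every ground state depends on $s$.**

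Let $T_i=\{i<y<i+1\}$ for $i\in\mathbb Z$. Summing the Sobolev inequalities on these bands gives
$$\int_\Sigma u^4\le C\,Q(u)\,\sup_i\|u\|_{L^4(T_i)}^2, \tag{2}$$
so $S>0$.

Let $\Sigma_j=\{|y|<j\}$ for $j\in\{1,2,\dots,\infty\}$. We extend functions $u\in H_0^1(\Sigma_j)$ by zero. The local $H^2$ estimates, in the interior and at a flat boundary, and the embedding $H^2\subset C^{0,1/2}$ give
$$\|u\|_{C^{0,1/2}(\Sigma)}\le C\Big(\|u\|_{H^1}+\sup_{T_i\subset\Sigma_j}\|\Delta u\|_{L^2(T_i)}\Big), \tag{3}$$
with $C$ independent of $j$.

**Lemma 1.** *Every minimizing sequence has a subsequence which, after translations in $y$, converges in $H^1$ to a ground state. Every ground state is positive, real analytic, and even after a translation in $y$.*

*Proof.* By (2), we can translate so that $\|u_j\|_{L^4(T_0)}$ stays away from zero. Along a subsequence, $u_j\to U$ weakly in $H^1$ and a.e. By Rellich's theorem and Fatou's lemma, $m=\int U^4\in(0,1]$. Weak convergence and the Brezis–Lieb lemma give
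$$S=Q(U)+\lim Q(u_j-U)\ge S\sqrt m+S\sqrt{1-m}.$$
Hence $m=1$. It follows that $Q(U)=S$ and $Q(u_j-U)\to0$.

A ground state $U$ solves $-\Delta U+U=SU^3$, so it is smooth, positive and analytic. Choose $c$ with $\int_{y>c}U^4=\frac12$. One of the half-cylinders $\{y>c\}$ and $\{y<c\}$ contributes at most $S/2$ to $Q(U)$. Reflecting that half of $U$ across $y=c$ produces a ground state which agrees with $U$ on an open set. By analyticity, it equals $U$. ∎

The next lemma removes the translations.

**Lemma 2.** *Let $G\in C^\infty(\mathbb R)$ satisfy $G(0)=0$, $G(t)>0$ for $t>0$, and $|G'(t)|\le C|t|$. If $u_j$ is a minimizing sequence and*
$$\int_\Sigma\operatorname{sgn}(y)\,G(u_j)\to0,$$
*then a subsequence converges in $H^1$ to an even ground state.*

*Proof.* By Lemma 1, along a subsequence, $u_j(s,y+c_j)$ converges in $H^1$ to an even ground state $U$, for suitable $c_j\in\mathbb R$. The bound on $G'$ gives $G(u_j(s,y+c_j))\to G(U)$ in $L^1$. Since $U$ is even,
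$$\int_{|y|<|c_j|}G(U)=\Big|\int_\Sigma\operatorname{sgn}(y+c_j)\,G(U)\Big|=\Big|\int_\Sigma\operatorname{sgn}(y)\,G(u_j)\Big|+o(1)\to0 .$$
As $G(U)>0$, this forces $c_j\to0$. Thus $u_j\to U$. ∎

**Corollary 3.** *There is $\delta>0$ such that every even ground state is at least $2\delta$ on $\{y=0\}$.*

*Proof.* Otherwise there are even ground states with $\min_sU_n(s,0)\to0$. By Lemma 2 with $G(t)=t^2$, a subsequence converges in $H^1$, and hence in $L^6$, to a ground state $U$. The equation gives $\Delta(U_n-U)\to0$ in $L^2$, so the convergence is uniform by (3). This contradicts $U>0$. ∎

## 3. The minimization problem

Fix an even function $G\in C^\infty(\mathbb R)$ with
$$G(0)=0,\qquad G(t)>0\ \text{ for }t\ne0,\qquad G(t)=1\ \text{ for }|t|\ge\delta .$$
It satisfies the hypotheses of Lemma 2. Let
$$\beta(t)=t\log^4|t|,\qquad\beta(0)=0,\qquad B(t)=\int_0^t\beta .$$
The function $\beta$ is locally Hölder continuous, and $|\beta(t)|\le C(1+|t|^3)$. The function $B$ is even and nonnegative. For integers $j\ge2$, put
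$$R_j=\frac{j^2L}{2\pi},\qquad w_j(y)=e^{2y/R_j}.$$
Note that $\sup_{\Sigma_j}|w_j-1|\to0$ as $j\to\infty$.

**Proposition 4.** *For infinitely many $j$ there are $\sigma_j,\mu_j\in\mathbb R$ and a nonnegative $u_j\in C_c^2(\Sigma_j)$ such that*
$$\Delta u_j=w_j\Big(u_j+\frac1j\beta(u_j)+\sigma_j\operatorname{sgn}(y)\,G'(u_j)-\mu_ju_j^3\Big). \tag{4}$$
*Moreover, $u_j>\delta$ and $\partial_su_j\not\equiv0$ on some band $\{|y|<a\}$.*

*Proof.* Minimize
$$E_j(u)=\int_{\Sigma_j}\Big(|\nabla u|^2+w_ju^2+\frac2j\,w_jB(u)\Big)+\Big(\int_{\Sigma_j}w_j\operatorname{sgn}(y)\,G(u)\Big)^2$$
over all $u\in H_0^1(\Sigma_j)$ with $\int w_ju^4=1$.

The functional is coercive. By Rellich's theorem, the constraint and all terms other than the Dirichlet integral are weakly sequentially continuous. So a minimizer $u_j$ exists. Replacing it by $|u_j|$, we may assume $u_j\ge0$. Its Euler–Lagrange equation is the weak form of (4), where $\mu_j$ is the Lagrange multiplier and
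$$\sigma_j=\int_{\Sigma_j} w_j\operatorname{sgn}(y)\,G(u_j).$$

*Step 1: convergence in $H^1$.* Let $\zeta\in C_c^\infty(\Sigma)$ be even, with $\int\zeta^4=1$. For large $j$, a multiple $\lambda_j\zeta$ is admissible, with $\lambda_j\to1$, and $E_j(\lambda_j\zeta)\to Q(\zeta)$. By cutting off an even ground state we can make $Q(\zeta)$ arbitrarily close to $S$. Thus $\limsup E_j(u_j)\le S$.

On the other hand, $\int u_j^4\to1$, so $Q(u_j)\ge S-o(1)$. Since $B\ge0$, we also have
$$E_j(u_j)\ge(1-o(1))\,Q(u_j)+\sigma_j^2 .$$
Hence $u_j$ is a minimizing sequence and $\sigma_j\to0$. As $G(t)\le Ct^2$, removing the weight $w_j$ changes $\sigma_j$ by $o(1)$, so Lemma 2 applies. We pass to a subsequence along which $u_j\to U$ in $H^1$, where $U$ is an even ground state.

*Step 2: uniform convergence.* Testing (4) with $u_j$ gives
$$\mu_j=\int_{\Sigma_j}|\nabla u_j|^2+\int_{\Sigma_j}w_j\Big(u_j^2+\frac1ju_j\beta(u_j)+\sigma_j\operatorname{sgn}(y)\,u_jG'(u_j)\Big).$$
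This is bounded, because $0\le t\beta(t)\le C(1+t^4)$, the area of $\Sigma_j$ is $2Lj$, and $|tG'(t)|\le Ct^2$. Therefore $|\Delta u_j|\le C(1+u_j^3)$ in $\Sigma_j$.

By (3) and the embedding $H^1\subset L^6$, the sequence $u_j$ is bounded in $C^{0,1/2}(\Sigma)$. It converges in $L^2(\Sigma)$, so it converges uniformly on $\Sigma$. In particular, $U\to0$ as $|y|\to\infty$.

By Corollary 3, there is $a>0$ such that $u_j>\delta$ on $\{|y|<a\}$ for all large $j$. The function $U$ is analytic and depends on $s$, so it depends on $s$ within this band. By uniform convergence, so does $u_j$ for large $j$.

On this band $G'(u_j)=0$, so the right side of (4) has no jump at $y=0$ and is Hölder continuous. Hence $u_j\in C^2(\Sigma_j)$.

*Step 3: compact support.* Choose $t_0\in(0,e^{-4})$ with $t_0^2\sup_j|\mu_j|\le\frac12$. Note that $\beta$ is strictly increasing on $[0,t_0]$. By Step 2, there is $Y>0$ such that $u_j\le t_0$ on $\{|y|\ge Y\}$ for all large $j$. For large $j$ we also have $|\sigma_jG'(u_j)|\le u_j/2$ and $w_j\ge\frac14$ on $\Sigma_j$. Then (4) gives
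$$\Delta u_j\ge\frac1{4j}\beta(u_j)\qquad\text{for }Y<|y|<j .$$

Let $b(\rho)=e^{-1/\rho}$ for $\rho>0$ and $b(\rho)=0$ for $\rho\le0$. This smooth function satisfies $b''\le\beta(b)$, since for $\rho>0$
$$b''=(\rho^{-4}-2\rho^{-3})\,b\le\rho^{-4}b=\beta(b).$$
Hence
$$W=b\Big(\frac{j-1-|y|}{2\sqrt j}\Big)\qquad\text{satisfies}\qquad\Delta W\le\frac1{4j}\beta(W)\quad\text{for }Y<|y|<j .$$

On $|y|=j$ we have $u_j=W=0$. On $|y|=Y$ we have $u_j\le W$ for large $j$, because $W\to1$ there. Suppose that $u_j-W$ had a positive maximum on $\{Y\le|y|\le j\}$. It would be attained at an interior point where $0\le W<u_j\le t_0$. At that point
$$0\ge\Delta(u_j-W)\ge\frac{\beta(u_j)-\beta(W)}{4j}>0,$$
which is impossible. So $u_j\le W$ in this region, and $u_j=0$ for $|y|\ge j-1$. ∎

## 4. Smoothness across the zero set

**Lemma 5.** *Let $0\le\psi\in C_c^2(\mathbb R^2)$. Let $f_+,f_-:[0,\infty)\to\mathbb R$ vanish at $0$, be smooth on $(0,\infty)$, and satisfy*
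$$|f_\pm^{(i)}(t)|\le C_{i,\varepsilon}\,t^{1-i-\varepsilon}\qquad\text{for all }i\ge0,\ \varepsilon>0,\ 0<t\le\max\psi. \tag{5}$$
*Suppose that every point has a neighbourhood on which one of the two equations $\Delta\psi=f_\pm(\psi)$ holds. Then $\psi\in C^\infty(\mathbb R^2)$.*

*Proof.* Assume $\psi\not\equiv0$. By interior regularity, $\psi$ is smooth on $\{\psi>0\}$.

Let $h$ be $C^2$ on a closed disc $D$ with centre $x$ and radius $r$. Differentiating Green's representation formula at the centre gives
$$|\nabla h(x)|\le\frac2r\operatorname*{avg}_{\partial D}|h|+r\sup_D|\Delta h|. \tag{6}$$
If $h\ge0$, the average is at most $h(x)+\frac{r^2}4\sup_D|\Delta h|$, and so
$$|\nabla h(x)|\le\frac2r\,h(x)+2r\sup_D|\Delta h|. \tag{7}$$

*Step 1: $\psi^\varepsilon$ is Lipschitz for every $\varepsilon\in(0,\frac12)$.* By (5), $|\Delta\psi|\le K\psi^{1-2\varepsilon}$ for some $K$. For $\tau>0$, let $h=\psi+\tau$, and let $N>0$ be the maximum of $|\nabla h|/h^{1-\varepsilon}$, attained at a point $x$. Then $h^\varepsilon$ is $\varepsilon N$-Lipschitz. On the disc about $x$ of radius $r=4h(x)^\varepsilon/N$ we therefore have
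$$h\le(1+4\varepsilon)^{1/\varepsilon}h(x)\le e^4h(x).$$
Dividing (7) by $h(x)^{1-\varepsilon}$ gives $N\le N/2+8e^4K/N$. So $N^2\le16e^4K$, independently of $\tau$. Now let $\tau\to0$.

*Step 2: $|\nabla^k\psi|\le C_{k,\varepsilon}\psi^{1-\varepsilon}$ on $\{\psi>0\}$, for all $k\ge0$ and $\varepsilon\in(0,\frac12)$.* This is clear for $k=0$. Assume it up to order $k$, and let $h$ be a partial derivative of $\psi$ of order $k$. By the chain rule, $\Delta h$ is locally a sum of terms, each of which is $f_\pm^{(i)}(\psi)$ times $i$ derivatives of $\psi$ of order at most $k$, with $i\le k$. Hence
$$|\Delta h|\le C\psi^{1-(k+1)\varepsilon}.$$

Let $\psi(x)>0$. By Step 1, $\frac12\psi(x)\le\psi\le2\psi(x)$ on the disc about $x$ of radius $c\,\psi(x)^\varepsilon$, with $c>0$ independent of $x$. Applying (6) on this disc gives $|\nabla h(x)|\le C\psi(x)^{1-(k+2)\varepsilon}$. Since $\varepsilon$ is arbitrary, this completes the induction.

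*Step 3: conclusion.* Let $d$ be the distance to $Z=\{\psi=0\}$. With $\varepsilon=\frac14$, Steps 1 and 2 give $\psi\le Cd^4$ and $|\nabla^k\psi|\le C_kd^3$ outside $Z$. So every partial derivative of $\psi|_{\{\psi>0\}}$, extended by zero, is differentiable at the points of $Z$, with zero gradient there. By induction on the order, $\psi\in C^\infty(\mathbb R^2)$. ∎

## 5. Proof of the Theorem

**A stationary flow.** Fix one $j\ge2$ given by Proposition 4, and write $R=R_j$. In polar coordinates, define
$$\psi(r,\theta)=u_j(R\theta,\,R\log r),$$
with $\psi=0$ at the origin. Since $2\pi R=j^2L$, this function is well defined and invariant under the rotation by $2\pi/j^2$. It vanishes near $0$ and near infinity, so $0\le\psi\in C_c^2(\mathbb R^2)$.

We have $\Delta\psi=R^2r^{-2}\Delta u_j$ and $w_j(R\log r)=r^2$. The weight cancels, and (4) becomes
$$\Delta\psi=f_\pm(\psi)\quad\text{for }\pm(r-1)>0,$$
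where
$$f_\pm(t)=R^2\Big(t+\frac1j\,t\log^4t\pm\sigma_jG'(t)-\mu_jt^3\Big).$$
On the annulus $A=\{R|\log r|<a\}$, which contains the unit circle, we have $\psi>\delta$ and hence $f_+(\psi)=f_-(\psi)$. So every point of the plane has a neighbourhood on which one of the two equations holds.

Each $f_\pm$ is a multiple of $\beta$ plus a smooth function vanishing at $0$. Also, $\beta^{(i)}(t)$ is $t^{1-i}$ times a polynomial in $\log t$. Thus (5) holds, and Lemma 5 gives $\psi\in C_c^\infty(\mathbb R^2)$.

Where $\psi>0$, we have $\nabla\Delta\psi=f_\pm'(\psi)\nabla\psi$. Where $\psi=0$, we have $\nabla\psi=0$. Therefore $\psi$ solves (1).

**Adding the rotation.** Let $D$ be an open disc centred at the origin which contains $\operatorname{supp}\psi$. Choose a radial $\Psi_0\in C_c^\infty(\mathbb R^2)$ equal to $\frac\Omega2|x|^2$ on $D$. For any $\kappa\ne0$, set
$$v_0=\nabla^\perp(\Psi_0+\kappa\psi)\in C_c^\infty(\mathbb R^2),\qquad\phi=\Psi_0+\kappa\psi-\frac\Omega2|x|^2 .$$
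Then $\phi=\kappa\psi$ on $D$, and $\phi$ coincides with a radial function outside $\operatorname{supp}\psi$. These two open sets cover the plane, so $\phi$ solves (1). Hence $v_0$ generates a uniformly rotating flow with angular velocity $\Omega$. As $\kappa\to0$, $v_0$ tends to the radial flow $\nabla^\perp\Psi_0$ in every $C^k$ norm.

**The flow is not locally radial.** The function $f_+$ is analytic on $(\delta,\infty)$, so $\phi=\kappa\psi$ is analytic on $A$. By Proposition 4,
$$x^\perp\cdot\nabla\phi=\kappa\,\partial_\theta\psi\not\equiv0\quad\text{on }A. \tag{8}$$

Suppose that $\phi$ were locally radial. By (8), $A$ contains a point where $\nabla\phi\ne0$. Near that point, $\phi$ would depend only on the distance to some $q\in\mathbb R^2$, so that
$$(x-q)^\perp\cdot\nabla\phi=0 .$$
By analyticity, this identity would hold on all of $A$. By the symmetry of $\phi$, it would also hold with $q$ replaced by each of its $j^2$ rotations through multiples of $2\pi/j^2$. These points have average $0$. Averaging the identities gives $x^\perp\cdot\nabla\phi\equiv0$ on $A$, contradicting (8). ∎
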